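\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Id}{\mathrm{Id}}

\title{Consistent Kaluza--Klein truncations\\ and the moduli of Ricci-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{Abstract} --- A Kaluza--Klein truncation is consistent if each solution of the reduced theory lifts to an exact solution in higher dimension. We determine which moduli of a closed Ricci-flat manifold can be kept in a consistent truncation to massless fields: they are exactly the parallel deformations of the metric. Hence no shape modulus of a K3 surface, of an irreducible Calabi--Yau manifold or of a manifold with holonomy $G_2$ or $Spin(7)$ can be kept. This holds for the Einstein equations and for the eleven-dimensional and type II supergravities. For the Einstein equations on K3 it persists when finitely many massive scalars are added. The proof rests on a rigidity theorem: on a closed manifold, a geodesic of the space of metrics with fixed volume form consists of Ricci-flat metrics only if its velocity is parallel. We also construct consistent truncations with a massive scalar which do not come from a $G$-structure.

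\section{Introduction}

When the extra dimensions of space-time form a closed Ricci-flat manifold $Y$, the parameters of the Ricci-flat metric appear at low energy as massless scalar fields. One lets these parameters vary over the external space-time, integrates the action over $Y$ and obtains a sigma model coupled to gravity. If $Y$ is a flat torus this procedure is exact, in the sense that all solutions of the sigma model solve the original equations. For a Calabi--Yau manifold it is expected to be only an approximation, because products of harmonic tensors have no reason to be harmonic and should act as sources for the massive modes.

This is however a genericity argument, about metrics which are not known explicitly. It leaves open the possibility that some manifold, some special locus in its moduli space or some well chosen non-linear ansatz gives an exact reduction. Our purpose is to decide this question. We assume neither a symmetry nor a special holonomy. We show instead that consistency alone forces the eigenspaces of each retained deformation to be integrable, and then to split the metric locally as a product.

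\subsection{Overview of the paper}

The consistency problem is almost as old as the Kaluza--Klein theory (see \cite{CGLP} for its history). Reductions on group manifolds were developed by J. Scherk and J.H. Schwarz \cite{SS}. M.J. Duff, B.E.W. Nilsson, C.N. Pope and N.P. Warner \cite{DNPW} pointed out that the usual ansatz fails on most other spaces, and Duff and Pope \cite{DP} related consistency to the invariance under a group. For the compactifications on K3 \cite{DNP} and on Calabi--Yau threefolds \cite{CHSW}, which have no continuous isometries, the question was examined by Duff, S. Ferrara, Pope and K.S. Stelle \cite{DFPS}. They argued that the singlets of the holonomy group form a consistent sector, and they studied the corrections that the massive modes induce for the other moduli. Truncations within the singlet sector were made explicit by R. Terrisse and D. Tsimpis \cite{TT} and by J. Lin, T. Skrzypek and Stelle \cite{LSS}. A general sufficient condition, the existence of a (generalized) $G$-structure with constant singlet intrinsic torsion, is due to D. Cassani, G. Josse, M. Petrini and D. Waldram \cite{CJPW}; see \cite{BPV,LSW,RST} for recent developments. On the mathematical side D. Huybrechts \cite{Huy} studied the harmonicity of products of harmonic $(1,1)$-forms. To our knowledge it had not been proved that the singlets are the only moduli of the metric which can be kept.

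In Section \ref{secsetting} we define the problem. The reduced theory is gravity coupled to a sigma model with a potential $V$, and the ansatz contains an arbitrary family of internal metrics, an arbitrary warp factor and arbitrary compensators. In Section \ref{seceq} we test it on homogeneous cosmologies. We find that the geodesics of the sigma model correspond to curves of internal metrics of the form
\begin{equation}\label{geod}
 h_s = h(e^{2sS}\,\cdot\,,\cdot),
\end{equation}
where $S$ is a field of symmetric endomorphisms. For $\tr S=0$ these are the geodesics of the $L^2$ metric of D. Ebin \cite{Ebin} on the space of metrics with a given volume form.

Section \ref{secrigid} contains the main geometric result, Theorem \ref{theorigid}: \emph{if $Y$ is closed, $\tr S$ is constant and the metrics (\ref{geod}) are Ricci-flat for $s$ in an interval, then $S$ is parallel.} The curvature of $h_s$ is an exponential polynomial in $s$, so each of its coefficients must vanish. A first family of coefficients shows that the eigenvalues of $S$ are constant. A second one, after an integration over $Y$, gives the integrability of the eigenspaces. The remaining ones form a system on the leaves to which a Bochner formula applies.

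The applications are in Section \ref{secappl}. Theorem \ref{theomassless} states that \emph{the deformations which can be kept in a consistent truncation to massless fields are exactly the parallel ones}. For an irreducible holonomy only the volume survives. Theorem \ref{theosugra} extends this to supergravity, and Theorem \ref{theoK3} shows that on K3 a finite number of massive scalars does not help. Lastly Theorem \ref{theoexample} gives consistent truncations of vacuum gravity with a quadratic potential, already on the 3-torus. They show that, in the absence of supersymmetry, the condition of \cite{CJPW} is not necessary.

\subsection{Summary of notations}
\begin{itemize}
 \item All objects are smooth. $X$ is a space-time of dimension $d\geq 3$, with metric $g$, indices $\mu,\nu$ and wave operator $\Box=\nabla^\mu\nabla_\mu$.
 \item $Y$ is a closed connected manifold of dimension $n$, and $N:=d+n-2$. Note that $N>n$.
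 \item Given a Riemannian metric $G$ on $Y$ we identify symmetric 2-tensors with symmetric endomorphisms, and $\Delta_G=\tr\Hess_G$. We write $Ge^{2sS}$ for $G(e^{2sS}\cdot,\cdot)$.
 \item For a metric $G$ and a function $u$ on $Y$ we set
 \begin{align*}
  P(G,u)&:=\Ric_G-N(\Hess_Gu-\dd u\otimes \dd u),\\
  U(G,u)&:=-\Scal_G+2N\Delta_Gu+N(N-1)|\dd u|_G^2 .
 \end{align*}
 If $u$ also depends on other variables, $\dd u$ is its differential along $Y$.
 \item An \emph{exponential polynomial} is a finite linear combination of the functions $s^ke^{\alpha s}$, $k\in\mathbb{N}$, $\alpha\in\R$. These functions are linearly independent on any open interval.
\end{itemize}

\section{The reduction problem}\label{secsetting}

\subsection{The ansatz}
A \emph{reduced theory} is given by a finite dimensional Riemannian manifold $(\M,\gamma)$ and a function $V$ on $\M$. Its fields are a Lorentzian metric $g$ on $X$ and a map $\phi:X\longrightarrow\M$, and its equations are
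\begin{equation}\label{reduced}
 \Ric_g=\phi^*\gamma+\frac{2V(\phi)}{d-2}\,g,\qquad \nabla^\mu\partial_\mu\phi=\grad V(\phi).
\end{equation}
A \emph{Minkowski vacuum} is a point of $\M$ where $V$ and $\grad V$ vanish. The theory is \emph{massless} if $V\equiv0$. Further fields, such as the vector fields of an ungauged supergravity, do not affect what follows as long as their equations allow us to set them to zero.

An \emph{ansatz} assigns to each $p\in\M$ a Riemannian metric $G_p$ on $Y$, a function $u_p$ on $Y$ and a linear map $\xi_p$ from $T_p\M$ to the vector fields on $Y$. The \emph{lift} of $(g,\phi)$ is the following metric on $X\times Y$:
\begin{equation}\label{lift}
 \widehat{g}=e^{2u_\phi}\Big(g+G_\phi\big(\dd y+\phi^*\xi,\ \dd y+\phi^*\xi\big)\Big).
\end{equation}
Here $e^{2u}$ is the warp factor and $\xi$ represents the compensators (see \cite{DT}). Let $\Lambda\in\R$ be fixed. We say that these data form a \emph{consistent truncation} if the lift of every local solution of (\ref{reduced}) satisfies $\Ric_{\widehat g}=\Lambda\widehat g$.

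For $v\in T_p\M$ we set $D_v:=\partial_v-L_{\xi(v)}$, where $L$ is the Lie derivative, and
\[
 S(v):=\tfrac12\,G^{-1}D_vG .
\]
This field of $G_p$-symmetric endomorphisms is the deformation of the internal metric carried by the scalar field $v$. The compensators can be removed along any curve $p(t)$ in $\M$. Indeed let $\Psi_t$ be the flow of $-\xi(\dot p(t))$. The change of variables $y\mapsto\Psi_t(y)$ replaces $(G,u,\xi)$ by $(\Psi_t^*G,\Psi_t^*u,0)$ and turns $D_{\dot p}$ into $\partial_t$. We shall always do so. We denote by $\nabla S$ the covariant derivative of $S$ for $D$ and the Levi-Civita connection of $\gamma$, so that
\[
 \partial_t\big(S(\dot p)\big)=(\nabla S)(\dot p,\dot p)+S(\nabla_t\dot p).
\]

\subsection{Homogeneous solutions}\label{parhomog}
Let $g=-\dd t^2+\alpha(t)^2\sigma$, where $\sigma$ is a complete metric of constant curvature $\kappa$ in dimension $d-1$, let $\phi=\phi(t)$ and set $H:=\dot\alpha/\alpha$. Then (\ref{reduced}) is equivalent to
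\begin{equation}\label{ode}
 \nabla_t\dot\phi=-(d-1)H\dot\phi-\grad V,\qquad
 (d-1)(\dot H+H^2)=\frac{2V}{d-2}-|\dot\phi|^2,
\end{equation}
together with the constraint
\[
 \alpha^2\big(|\dot\phi|^2+2V-(d-1)(d-2)H^2\big)=(d-1)(d-2)\kappa .
\]
The left hand side of the constraint is a first integral of (\ref{ode}), so we may use it to define $\kappa$. Hence \emph{there is a solution of (\ref{reduced}) with arbitrarily prescribed values of $\phi$, $\dot\phi$ and $H$ at $t=0$.}

\section{The consistency equations}\label{seceq}

\subsection{Derivation of the equations}
As in \cite{DNPW}, the principle is that the dependence on $Y$ has to disappear from the lifted equations.

\begin{prop}\label{propcrit}
A consistent truncation satisfies, for all $p\in\M$ and $v\in T_p\M$ and at every point of $Y$,
\begin{align}
 \tr S(v)+N D_vu&=0,\label{C1}\\
 \tr S(v)^2-\tfrac1N\big(\tr S(v)\big)^2&=\gamma(v,v),\label{C2}\\
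 (\nabla S)(v,v)&=0,\label{C3}\\
 \operatorname{div}_GS(v)+N\,\dd u\circ S(v)&=\tr S(v)\;\dd u,\label{C4}\\
 P(G,u)&=\tfrac{2V}{d-2}\,\Id+S(\grad V),\label{C5}\\
 U(G,u)+N\Lambda e^{2u}&=2V.\label{C6}
\end{align}
Conversely an ansatz with $\xi=0$ which satisfies these equations is consistent.
\end{prop}
\emph{Proof} --- We use Lemma \ref{lemmaRicci} of the Annex and its notations. In the absence of compensators the Einstein equations for $\widehat g$ read $\mathcal{P}=f\,(g+G)$, where
\begin{equation}\label{deff}
 f:=\Box u+w^\mu u_\mu+\Delta_Gu+N|\dd u|_G^2+\Lambda e^{2u}.
\end{equation}
\textbf{Step 1} --- Take a homogeneous solution, and set $w(v):=\tr S(v)+ND_vu$. Writing $S=S(\dot\phi)$ and $w=w(\dot\phi)$, the components along $\sigma$ and along $\dd t^2$ are
\[
 \frac{2V}{d-2}+Hw=f,\qquad |\dot\phi|^2-\frac{2V}{d-2}-\dot w-\tr S^2+N\dot u^2=-f .
\]
By (\ref{ode}), $\dot w=(\nabla w)(\dot\phi,\dot\phi)-(d-1)Hw-w(\grad V)$. Thus the sum of the two equations is a polynomial identity in $(\dot\phi,H)$, in which the coefficient of $H$ is $d\cdot w(\dot\phi)$. This proves (\ref{C1}). We then get $f=2V/(d-2)$ and (\ref{C2}), and the mixed components give (\ref{C4}).

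\noindent\textbf{Step 2} --- By (\ref{ode}) again,
\[
 \nabla^\mu S_\mu=-\dot S-(d-1)HS=-(\nabla S)(\dot\phi,\dot\phi)+S(\grad V).
\]
So the components along $Y$ read $P+(\nabla S)(\dot\phi,\dot\phi)-S(\grad V)=f\,\Id$. The parts of degree 2 and 0 in $\dot\phi$ are (\ref{C3}) and (\ref{C5}). Lastly (\ref{C1}) and (\ref{C5}) give
\[
 N\Box u=-\tr S(\grad V)=nf-\tr P,\qquad \tr P=\Scal_G-N\Delta_Gu+N|\dd u|^2_G,
\]
and with this substitution (\ref{deff}) becomes (\ref{C6}).

\noindent\textbf{Step 3} --- Conversely assume $\xi=0$ and (\ref{C1})--(\ref{C6}), and let $(g,\phi)$ be any solution of (\ref{reduced}). Then $w_\mu=0$ and, by polarization of (\ref{C2}) and (\ref{C3}),
\[
 \tr(S_\mu S_\nu)-Nu_\mu u_\nu=(\phi^*\gamma)_{\mu\nu},\qquad \nabla^\mu S_\mu=S(\grad V).
\]
Together with (\ref{C4}) and (\ref{C5}) this gives $\mathcal{P}=\frac{2V}{d-2}(g+G)$. The last computation of Step 2, read backwards, shows that (\ref{deff}) equals $\frac{2V}{d-2}$.\hfill$\square$\\

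Let $p(s)$ be the geodesic of $\M$ with initial velocity $v\in T_p\M$, and write $G=G_p$, $u=u_p$, $S=S(v)$. By (\ref{C3}) and (\ref{C1}) the ansatz along $p(s)$ is
\begin{equation}\label{along}
 G_s=Ge^{2sS},\qquad u_s=u-\frac sN\tr S .
\end{equation}

\subsection{The potential along a geodesic}\label{parpotential}
Let $G$, $u$ and a $G$-symmetric $S$ be arbitrary. Let $Y^0\subset Y$ be the dense open set on which the multiplicities of the eigenvalues of $S$ are locally constant. Near a point of $Y^0$ we choose an orthonormal frame $(e_i)$ with $Se_i=\lambda_ie_i$, and we set
\[
 x_{ij}:=e_i(\lambda_j),\qquad X_i:=\sum_jx_{ij},\qquad
 q_i:=\sum_jx_{ij}^2+2x_{ii}^2-\frac{X_i^2}{N}.
\]
Since $X_i^2\leq n\sum_jx_{ij}^2$ and $n<N$, we have $q_i\geq0$, with equality only if $x_{ij}=0$ for all $j$.

\begin{lemm}\label{lemmas2}
Define $(G_s,u_s)$ by (\ref{along}). At each point of $Y^0$, $U(G_s,u_s)$ is an exponential polynomial of degree at most $2$, whose part of degree $2$ is
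\[
 s^2\sum_iq_i\,e^{-2s\lambda_i}.
\]
This part vanishes on all of $Y^0$ if and only if the eigenvalues of $S$ are constant on $Y$. In that case the part of degree $1$ vanishes too.
\end{lemm}
\emph{Proof} --- Let $\varepsilon_i:=e^{-s\lambda_i}$. The frame $\tilde e_i=\varepsilon_ie_i$ is orthonormal for $G_s$. With the notations of Lemma \ref{lemmaframe}, its structure functions are
\begin{equation}\label{ctilde}
 \tilde c_{ij}^{\,k}=\frac{\varepsilon_i\varepsilon_j}{\varepsilon_k}\,c_{ij}^k-s\,\varepsilon_ix_{ij}\,\delta_j^k+s\,\varepsilon_jx_{ji}\,\delta_i^k,
\end{equation}
and moreover
\begin{equation}\label{utilde}
 \tilde m_i=\varepsilon_i\big(m_i-s(X_i-x_{ii})\big),\qquad \tilde e_i(u_s)=\varepsilon_i\big(e_i(u)-sX_i/N\big).
\end{equation}
Note that $\tilde e_i(\varepsilon_i)=-s\varepsilon_i^2x_{ii}$. By Lemma \ref{lemmaframe} the terms of degree 2 are sums over $i$ of $s^2\varepsilon_i^2$ times
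\[
 \begin{array}{ll}
  \sum_{j\neq i}x_{ij}^2+(X_i-x_{ii})^2-2x_{ii}(X_i-x_{ii}) & \quad\hbox{for } -\Scal_{G_s},\\[1mm]
  4x_{ii}X_i-2X_i^2 & \quad\hbox{for } 2N\Delta_{G_s}u_s,\\[1mm]
  X_i^2-X_i^2/N & \quad\hbox{for } N(N-1)|\dd u_s|^2_{G_s},
 \end{array}
\]
and there is no term of higher degree. These three expressions add up to $q_i$. If all the $q_i$ vanish on $Y^0$, the functions $\tr S^k$ have zero differential on a dense set, so the eigenvalues are constant. Conversely if they are constant, (\ref{ctilde}) and (\ref{utilde}) contain only pure exponentials with constant exponents.\hfill$\square$\\

Combining this lemma with (\ref{C6}) we obtain:

\begin{prop}\label{proppotential}
In a consistent truncation, $s\mapsto V(p(s))$ is an exponential polynomial of degree at most $2$ for every geodesic $p(s)$ of $\M$. It has degree $0$ if and only if the eigenvalues of $S(p'(0))$ are constant on $Y$.
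\end{prop}

\section{Study of the geodesics of Ricci-flat metrics}\label{secrigid}

\subsection{Rescaling an orthogonal splitting}
Let $h$ be a Riemannian metric on $Y$ and let $TY=E_1\oplus\cdots\oplus E_r$ be an orthogonal splitting into subbundles of ranks $n_a$, with projections $\Pi_a$. For $\tau\in\R^r$ we set
\[
 h(\tau):=\bigoplus_ae^{2\tau_a}h|_{E_a},\qquad F(\tau):=\int_Y\Scal_{h(\tau)}\,\mathrm{dvol}_h .
\]
We apply Lemma \ref{lemmaframe} in an orthonormal frame adapted to the splitting. If $e_i\in E_a$, $e_j\in E_b$ and $e_k\in E_c$, the rescaling multiplies $c_{ij}^k$ by $e^{\tau_c-\tau_a-\tau_b}$. So each term of the scalar curvature is multiplied by some $e^{-2\tau_a}$, except the terms $-\frac14(c_{ij}^k)^2$ with $c\notin\{a,b\}$. The coefficients of distinct exponentials do not depend on the frame, hence are functions on $Y$. After integration,
\begin{equation}\label{formulaF}
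 F(\tau)=\sum_aB_a\,e^{-2\tau_a}-\sum_{a\leq b,\ c\notin\{a,b\}}C_{ab}^c\,e^{-2(\tau_a+\tau_b-\tau_c)} .
\end{equation}
Here $B_a\in\R$ and $C_{ab}^c\geq0$, and $C_{ab}^c=0$ if and only if the brackets of sections of $E_a$ and $E_b$ have no component in $E_c$. This is an inhomogeneous version of the formula of M. Wang and W. Ziller \cite{WZ}.

The volume form of $h(\tau)$ is a constant multiple of that of $h$. The divergence terms in the variation of the scalar curvature \cite[1.174]{Besse} thus integrate to zero, and
\begin{equation}\label{gradF}
 \frac{\partial F}{\partial\tau_a}=-2\int_Y\tr\big(\Pi_a\Ric_{h(\tau)}\big)\,\mathrm{dvol}_h .
\end{equation}

\subsection{The splitting lemma}

\begin{lemm}\label{lemmasplit}
Assume that all the $C_{ab}^c$ in (\ref{formulaF}) vanish. Then there are fields of endomorphisms $\rho_1,\cdots,\rho_r$, independent of $\tau$, such that
\begin{equation}\label{diagRic}
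 \sum_b\Pi_b\,\Ric_{h(\tau)}\,\Pi_b=\sum_ae^{-2\tau_a}\rho_a .
\end{equation}
If moreover $\rho_1=\cdots=\rho_r=0$, then the subbundles $E_a$ are parallel for $h$.
\end{lemm}
\emph{Proof} --- \textbf{Step 1} --- By the hypothesis each $E_a^\perp$ is involutive, so by Frobenius' theorem it is locally the kernel of a submersion $y_a$ to $\R^{n_a}$. Around any point we obtain coordinates $y=(y_1,\cdots,y_r)$, centered at this point, in which $h$ is block diagonal, with blocks $h_b(y)$.

For $\varepsilon\in\R^r$ let $h^\varepsilon$ be the metric with blocks $h_b(\varepsilon_1y_1,\cdots,\varepsilon_ry_r)$. Its Ricci endomorphism at the origin is a homogeneous quadratic polynomial in $\varepsilon$. The reflection $y_a\mapsto-y_a$ changes $\varepsilon_a$ into $-\varepsilon_a$ and does not affect the diagonal blocks of an endomorphism. So the diagonal part of this polynomial has the form $\sum_a\varepsilon_a^2\rho_a$. For $\varepsilon_a=e^{-\tau_a}$ the metric $h^\varepsilon$ is the pull-back of $h(\tau)$ by the map $(y_a)\mapsto(\varepsilon_ay_a)$, which does not affect the diagonal blocks either. This proves (\ref{diagRic}).

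\noindent\textbf{Step 2} --- Fix $a$ and assume $\rho_a=0$. Let $Z$ be the local leaf of $E_a$ given by $y_b=0$ for $b\neq a$, with its induced metric $h_Z$. Let $M=\bigoplus_{b\neq a}h_b|_Z$, a function on $Z$ with values in the positive definite matrices. Taking $\varepsilon_a=1$ and $\varepsilon_b=0$ for $b\neq a$, we see that $\rho_a$ is the diagonal part of the Ricci tensor of the metric $h_Z+M$ on $Z\times\R^{n-n_a}$. This holds at all points of $Z$, since we may translate $y_a$. Set
\[
 K_i:=\tfrac12M^{-1}\partial_iM,\qquad w:=\tfrac12\log\det M,\qquad Q_{ij}:=\tr(K_iK_j).
\]
By Lemma \ref{lemmaRicci}, applied with $u=0$, the condition $\rho_a=0$ reads
\begin{equation}\label{leafsystem}
 \Ric_Z-\Hess w=Q,\qquad \nabla^iK_i+w^iK_i=0 .
\end{equation}
\textbf{Step 3} --- The function $|K|^2=\tr Q$ is the squared norm of the second fundamental form of the leaves of $E_a^\perp$, so it is defined on all of $Y$. Choose $Z$ through a point where it is maximal. By Lemma \ref{lemmaBochner},
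\[
 \tfrac12\Delta_Z|K|^2+\tfrac12w^i\partial_i|K|^2\geq|Q|^2 .
\]
At the maximum the left hand side is non positive, hence $Q=0$ there and the maximum is zero. So $K=0$ everywhere, i.e. $h_b$ does not depend on $y_a$ for $b\neq a$. If this holds for all $a$, then $h$ is locally the product of the metrics $h_a(y_a)$.\hfill$\square$

\subsection{Conclusion: the rigidity theorem}

\begin{theo}\label{theorigid}
Let $(Y,h)$ be a closed connected Riemannian manifold and let $S$ be a field of symmetric endomorphisms with constant trace. Assume that, for some constant $\Lambda\geq0$ and for all $s$ in an open interval, $h_s=he^{2sS}$ satisfies $\Ric_{h_s}=\Lambda h_s$. Then $S$ is parallel. If $\Lambda>0$, then $S=0$.
\end{theo}
\emph{Proof} --- \textbf{Step 1} --- We apply Lemma \ref{lemmas2} with $G=h$, $u=0$ and any $N>n$. Since $\tr S$ is constant, $U(h_s,u_s)=-\Scal_{h_s}=-n\Lambda$. So the distinct eigenvalues $\lambda_1,\cdots,\lambda_r$ of $S$ are constant. For the splitting of $TY$ into eigenbundles we have $h_s=h(s\lambda)$.

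\noindent\textbf{Step 2} --- By (\ref{formulaF}) and (\ref{gradF}), for any $\psi\in\R^r$,
\begin{equation}\label{test}
 \sum_aB_a\psi_ae^{-2s\lambda_a}-\sum C_{ab}^c(\psi_a+\psi_b-\psi_c)\,e^{-2s(\lambda_a+\lambda_b-\lambda_c)}
 =\Lambda\operatorname{Vol}(h)\sum_an_a\psi_a .
\end{equation}
Fix $\nu\in\R$, choose $\psi_a=0$ if $\lambda_a=\nu$ and $\psi_a=1$ otherwise, and consider the coefficient of $e^{-2s\nu}$ in (\ref{test}). The first sum does not contribute. The second one contributes through the triples with $\lambda_a+\lambda_b-\lambda_c=\nu$. Since $c\notin\{a,b\}$, such a triple has $\lambda_a\neq\nu$ and $\lambda_b\neq\nu$, so that $\psi_a+\psi_b-\psi_c\geq1$. Hence the coefficient on the left is non positive, and it vanishes only if all these $C_{ab}^c$ do. The coefficient on the right is $0$ if $\nu\neq0$, and $\Lambda\operatorname{Vol}(h)\operatorname{rank}S\geq0$ if $\nu=0$. As $\nu$ is arbitrary, all the $C_{ab}^c$ vanish and $\Lambda\operatorname{rank}S=0$.

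\noindent\textbf{Step 3} --- There remains the case $\Lambda=0$. By (\ref{diagRic}) we have $\sum_ae^{-2s\lambda_a}\rho_a=0$. The $\lambda_a$ are distinct, so all the $\rho_a$ vanish. By Lemma \ref{lemmasplit} the eigenbundles of $S$ are parallel, and so is $S$.\hfill$\square$\\

The result is not local. For instance a Riemannian Kasner metric $\dd r^2+\sum r^{2p_i}\dd z_i^2$ remains Ricci-flat when each $\dd z_i$ is rescaled by a constant, although these deformations are in general not parallel.

\section{Consequences for compactifications}\label{secappl}

\subsection{The massless case}

\begin{theo}\label{theomassless}
Consider a consistent truncation on a closed connected manifold $Y$.
\begin{enumerate}
 \item[(i)] If $p$ is a Minkowski vacuum, then $\Lambda=0$, $u_p$ is constant and $G_p$ is Ricci-flat.
 \item[(ii)] If the geodesic with initial velocity $v\in T_p\M$ consists of Minkowski vacua for small $s$, then $S(v)$ is parallel for $G_p$. In particular, if the reduced theory is massless, $S$ maps each $T_p\M$ injectively into the space of parallel symmetric endomorphisms of $(Y,G_p)$.
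\end{enumerate}
Conversely every Ricci-flat metric on $Y$ belongs to a massless consistent truncation which contains all its parallel deformations.
\end{theo}
\emph{Proof} --- At a Minkowski vacuum, the sum of (\ref{C6}) and of the trace of (\ref{C5}) gives $\Delta_Gu+N|\dd u|^2_G+\Lambda e^{2u}=0$, i.e.
\[
 \Delta_G\,e^{Nu}=-N\Lambda\,e^{(N+2)u}.
\]
Integrating over $Y$ we find $\Lambda=0$. Then $u$ is constant and (\ref{C5}) gives $\Ric_G=0$. This proves (i).

In the situation of (ii), we apply (i) along the geodesic. By (\ref{along}), $\tr S(v)$ is constant and the metrics $G_pe^{2sS(v)}$ are Ricci-flat. So $S(v)$ is parallel by Theorem \ref{theorigid}. The injectivity follows from (\ref{C2}).

For the converse let $h$ be Ricci-flat and let $\M$ be the set of the metrics $G$ which are parallel for $h$. They have the same Levi-Civita connection as $h$, so they are Ricci-flat. Set $\xi=0$, $V=0$, $\Lambda=0$, $u=-\frac1{2N}\log\det(h^{-1}G)$, and define $\gamma$ by (\ref{C2}). Then $\M$ is the fixed set of the holonomy group in the symmetric space of inner products on a tangent space of $Y$, and $\gamma$ is induced by an invariant metric of this space. So its geodesics are the curves $Ge^{2sS}$, which is (\ref{C3}). The other equations of Proposition \ref{propcrit} are immediate.\hfill$\square$

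\begin{coro}
If a massless consistent truncation contains an internal metric with irreducible holonomy, then it has at most one scalar field, the volume.
\end{coro}

This excludes each of the $57$ shape moduli of K3, the $h^{1,1}-1+2h^{2,1}$ shape moduli of a manifold with holonomy $SU(3)$, the $b_3-1$ shape moduli of a manifold with holonomy $G_2$, and every non zero combination of them. It does so at every point of the moduli space.

\subsection{The case of supergravity}
Now let the higher dimensional theory contain matter. We describe the matter by a collection $\mathcal{F}$ of differential forms, which includes the differentials of the scalar fields. We assume that:
\begin{itemize}
 \item[(a)] when $\mathcal{F}=0$ the equation for the metric is $\Ric_{\widehat g}=0$;
 \item[(b)] on any given solution, $\dd\mathcal{F}$ and $\dd{*\mathcal{F}}$ (differentials on $X\times Y$) can be written as linear expressions in $\mathcal{F}$ with smooth coefficients.
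\end{itemize}
Both properties hold for the bosonic equations of the eleven-dimensional, massless type IIA and type IIB supergravities. A consistent truncation now consists of the ansatz (\ref{lift}), together with any prescription for the matter fields, such that the solutions of (\ref{reduced}) lift to solutions. We say that $v\in T_p\M$ is a \emph{modulus of the metric} if the lift satisfies $\mathcal{F}=0$ above each point $x\in X$ at which $\phi(x)=p$ and the differential of $\phi$ takes its values in $\R v$.

\begin{theo}\label{theosugra}
In a massless consistent truncation of a theory which satisfies (a) and (b), $S(v)$ is parallel for every modulus of the metric $v$.
\end{theo}
\emph{Proof} --- Let $p(s)$ be the geodesic with initial velocity $v$. Since $V\equiv0$, the system (\ref{ode}) has the solutions $\phi(t)=p(s(t))$, where
\[
 \ddot s=-(d-1)H\dot s,\qquad (d-1)(\dot H+H^2)=-|v|^2\dot s^2 .
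\]
Take $s(0)=0$. Then $\mathcal{F}$ vanishes on the Cauchy hypersurface $t=0$ of the lift. By (b) and the energy estimate for the operator $(\dd,\dd*)$ it vanishes identically, and by (a) the lift is Ricci-flat.

The trajectories with $s(0)=0$ fill a neighborhood of $(0,1,0)$ in the space of the variables $(s,\dot s,H)$. For fixed $s$, the identities used in Steps 1 and 2 of the proof of Proposition \ref{propcrit} are polynomial in $(\dot s,H)$, so it is enough to know them on an open set. Hence (\ref{C1})--(\ref{C6}) hold for the vector $p'(s)$ when $s$ is small, with $V=0$ and $\Lambda=0$. The proof of Theorem \ref{theomassless}(ii) uses nothing else.\hfill$\square$

\subsection{The K3 case with massive fields}
We return to the Einstein equations. One could hope to restore consistency by keeping finitely many massive scalars, so that the vacua form a curved submanifold of $\M$. We show that this fails on K3. In this paragraph we assume $\xi=0$.

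\begin{lemm}\label{lemmalowdim}
Suppose that in a consistent truncation with $\xi=0$ some $S=S(v)$ has non constant eigenvalues. Then $n\geq3$. If moreover $n\leq4$, then $Y$ carries a line field.
\end{lemm}
\emph{Proof} --- \textbf{Step 1} --- We use (\ref{along}) and the notations of Paragraph \ref{parpotential}. By (\ref{C6}) and Lemma \ref{lemmas2}, the function $\sum_iq_ie^{-2s\lambda_i}$ is the same at all points of $Y^0$ and is not zero. Write it as $\sum_{\nu\in\mathcal{N}}q(\nu)e^{-2s\nu}$, with $\mathcal{N}$ finite and $q(\nu)>0$. Each $\nu\in\mathcal{N}$ is then an eigenvalue of $S$ at each point of $Y^0$.

Near such a point, let $I$ be the set of the indices with $\lambda_i\in\mathcal{N}$ and let $J$ be its complement. The $\lambda_i$ with $i\in I$ are locally constant, and $q_j=0$ for $j\in J$. Therefore
\begin{equation}\label{IJ}
 x_{ij}=0\quad\hbox{unless } i\in I\hbox{ and }j\in J .
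\end{equation}
\textbf{Step 2} --- The matrix of $P(G_s,u_s)$ in the frame $(\tilde e_i)$ is an exponential polynomial. It is the sum of an expression linear in the derivatives of the $\tilde c_{ij}^{\,k}$ and $\tilde e_i(u_s)$, and of a quadratic form in these functions. By (\ref{IJ}) the terms of degree 1 in (\ref{ctilde}) and (\ref{utilde}) have locally constant exponents, so the derivatives produce no term of degree 2.

The part of degree 2 is thus the quadratic form evaluated on these terms of degree 1. It can be computed on the model
\[
 G=\sum_{i\in I}\dd y_i^2+\sum_{j\in J}e^{2a_j}\dd y_j^2,\qquad u=-\frac1N\sum_{j\in J}a_j,
\]
where $a_j$ is the linear function of $(y_i)_{i\in I}$ with slopes $s\varepsilon_ix_{ij}$. For this model Lemma \ref{lemmaRicci} gives $P=-\sum\dd a_j^2+\frac1N(\sum\dd a_j)^2$. Hence the sum, over all the exponents, of the coefficients of degree 2 is the matrix in the frame $(e_i)$ of $-T$, where
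\[
 T:=\sum_j\dd\lambda_j^2-\frac1N\Big(\sum_j\dd\lambda_j\Big)^2 .
\]
\textbf{Step 3} --- We claim that $T$ extends smoothly to $Y$. Since $\xi=0$, $S$ is one half of the logarithmic derivative of $G$ on $\M$, and the skew-symmetric part of $(\nabla S)(v_1,v_2)$ is $-[S(v_1),S(v_2)]$. Its symmetric part vanishes by (\ref{C3}). So if $z(s)$ is parallel along $p(s)$, then $S(z(s))=e^{-sS}S(z(0))e^{sS}$. By (\ref{C5}),
\[
 e^{sS}P(G_s,u_s)\,e^{-sS}\in W:=\R\,\Id+S(T_p\M).
\]
The matrix of the left hand side in the frame $(e_i)$ is the one studied in Step 2. Now $W$ is a finite dimensional space of smooth sections, and finitely many matrix entries at points of $Y^0$ form coordinates on it. So the left hand side is an exponential polynomial with coefficients in $W$, and $T\in W$.

\noindent\textbf{Step 4} --- We have $\tr T=\sum_iq_i=\sum_\nu q(\nu)>0$ on $Y^0$, hence on $Y$. At a point of $Y^0$ the rank $k\geq1$ of $T$ is the rank of the map $(\lambda_j)_{j\in J}$. By (\ref{IJ}), $k\leq|I|$. By (\ref{C2}) this map takes its values in a level set of a strictly convex function, so $k\leq|J|-1$. Thus $2k\leq n-1$, and $n\geq3$. If $n\leq4$, then $T$ has rank at most one on $Y^0$, hence on $Y$, and it never vanishes. Its image is a line field.\hfill$\square$

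\begin{theo}\label{theoK3}
Let $Y$ be a closed connected $4$-manifold with non zero Euler characteristic. Consider a consistent truncation on $Y$ with $\xi=0$ and with any potential $V$. If $p$ is a Minkowski vacuum and $v$ is in the kernel of the Hessian of $V$ at $p$, then $S(v)$ is parallel. In particular, on K3 the only massless scalar which can be kept is the volume.
\end{theo}
\emph{Proof} --- By the hypothesis on the Euler characteristic, $TY$ has no subbundle of odd rank. So $S=S(v)$ has constant eigenvalues by Lemma \ref{lemmalowdim}, and it has at most two of them. We may assume that it has two, $\lambda_1\neq\lambda_2$.

By Theorem \ref{theomassless}(i), $h=G_p$ is Ricci-flat and $u_p$ is constant. Then $u_s$ is constant on $Y$ and $P(G_s,u_s)=\Ric_{h(s\lambda)}$. The derivative at $s=0$ of the right hand side of (\ref{C5}) vanishes. So the differential at $0$ of $\tau\mapsto\Ric_{h(\tau)}$ vanishes on $(\lambda_1,\lambda_2)$. It also vanishes on $(1,1)$, hence it is zero. By (\ref{gradF}) and (\ref{formulaF}),
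\[
 0=\frac{\partial^2F}{\partial\tau_1\partial\tau_2}(0)=8\,(C_{11}^2+C_{22}^1).
\]
So Lemma \ref{lemmasplit} applies. Differentiating (\ref{diagRic}) at $0$ gives $\rho_1=\rho_2=0$, and $S$ is parallel.\hfill$\square$

\subsection{Massive truncations: an example and a discussion}
In the truncation defined by a $G$-structure \cite{CJPW}, the internal metric has constant components in the frames adapted to the structure. So every $S(v)$ has constant eigenvalues, and the same is true in any subsector of such a truncation. We now show that consistency does not imply this property.

Let $(B,b)$ be a closed connected $m$-dimensional manifold with $\Ric_b=\kappa b$ for a constant $\kappa$. Let $\Theta:B\longrightarrow\R^k$ satisfy, for some $\ell>0$,
\begin{equation}\label{eigenmap}
 |\Theta|=1,\qquad\Delta_b\Theta=-\ell\,\Theta,\qquad \dd\Theta\cdot\dd\Theta=\frac\ell m\,b .
\end{equation}
These maps are the homothetic minimal immersions into the unit sphere \cite{Tak}. The simplest one is the standard embedding of the circle in $\R^2$, and there are many others when $B$ is a round sphere \cite{dCW}.

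Let $Y=B\times T^k$, with flat coordinates $z_1,\cdots,z_k$ on the torus, so that $N=d+m+k-2$. Choose an invertible matrix $L$ such that $|L\chi|^2=|\chi|^2-\frac1N(\sum_j\chi_j)^2$ for all $\chi\in\R^k$. For $(r,\zeta)\in\M=\R^2$ we set
\[
 \chi:=\zeta\,L^{-1}\Theta,\qquad u':=-\frac{m\,r}{d+m-2},\qquad A:=\frac{m(d-2)}{d+m-2},
\]
and
\begin{equation}\label{exampleansatz}
 G=e^{2r}b+\sum_je^{2\chi_j-2u'}\dd z_j^2,\qquad u=u'-\frac1N\sum_j\chi_j,\qquad\xi=0 .
\end{equation}
The idea is to rotate the radii of the torus, by a symmetry which appears only after the reduction to these radii. For $m=1$ this is a twist in the manner of \cite{SS}. For spherical harmonics, a similar superposition of scalar fields is used in \cite{OVCU}.

\begin{theo}\label{theoexample}
The ansatz (\ref{exampleansatz}) is a consistent truncation of the equations $\Ric_{\widehat g}=0$ to the reduced theory
\[
 \gamma=A\,\dd r^2+\dd\zeta^2,\qquad V=\tfrac12\,e^{-2r}\big(\ell\zeta^2-m\kappa\big).
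\]
In any consistent truncation of the Einstein equations to this reduced theory, on any closed manifold, $S(\partial_\zeta)$ has non constant eigenvalues. So no such truncation is contained in one defined by a $G$-structure.
\end{theo}
\emph{Proof} --- Let $(g,r,\zeta)$ solve (\ref{reduced}), so that $A\,\Box r=-2V$ and $\Box\zeta=\ell e^{-2r}\zeta$. On $X\times B$ consider $g'=e^{2u'}(g+e^{2r}b)$ and $\Phi=\zeta\Theta=L\chi$. We apply Lemma \ref{lemmaRicci} to $g'$, with $d+m-2$ in place of $N$. We find $w_\mu=0$, the mixed components of $\Ric_{g'}$ vanish, and the other ones are
\begin{align*}
 (\Ric_{g'})_{\mu\nu}&=(\Ric_g)_{\mu\nu}-A\,r_\mu r_\nu+\frac{A\,\Box r}{d-2}\,g_{\mu\nu}=\zeta_\mu\zeta_\nu,\\
 \Ric_{g'}|_{TB}&=\Big(\kappa-\frac{e^{2r}}m A\,\Box r\Big)b=\frac{\ell\zeta^2}m\,b .
\end{align*}
By (\ref{eigenmap}) this says that $\Ric_{g'}$ is the pull-back by $\Phi$ of the Euclidean metric. Moreover
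\[
 \Box_{g'}\Phi=e^{-2u'}(\Box\zeta-\ell e^{-2r}\zeta)\Theta=0 .
\]
The lift is $\widehat g=e^{-\frac2N\sum\chi_j}\big(g'+\sum_je^{2\chi_j}\dd z_j^2\big)$. We apply Lemma \ref{lemmaRicci} a second time, with base $(X\times B,g')$ and fiber $T^k$. Again $w=0$, and by the choice of $L$ the two properties just obtained give $\Ric_{\widehat g}=0$.

Lastly $V$ has degree 2 along the geodesics on which $r$ is constant, so the second assertion follows from Proposition \ref{proppotential}.\hfill$\square$\\

For $B=S^1$ and $k=2$ we get a truncation on $T^3$ with Minkowski vacua at $\zeta=0$, around which $\zeta$ is massive. By Lemma \ref{lemmalowdim} this internal dimension is the lowest possible when $\xi=0$. For $d+m+k=11$ the lifts solve the equations of eleven-dimensional supergravity with vanishing 4-form. We make no claim of supersymmetry for these truncations.

Two cases lie outside our results. The first one is an ansatz depending on higher derivatives of the fields, as in the low energy expansion studied in \cite{DFPS}. The second one is the analogue of Theorem \ref{theoK3} in higher internal dimension. There Theorem \ref{theomassless}(ii) shows that a non parallel modulus is never tangent to a geodesic of vacua, but it does not exclude that such a modulus is accompanied by finitely many massive scalars.

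\section{Annex}

\subsection{The Ricci tensor of a lift}

\begin{lemm}\label{lemmaRicci}
Let $g$ be a pseudo-Riemannian metric on a manifold $X$, let $G(x)$ be a family of Riemannian metrics on a manifold $Y$ and let $u$ be a function on $X\times Y$. Here the dimensions and the number $N$ are arbitrary, and $Y$ need not be closed. Set
\[
 S_\mu:=\tfrac12G^{-1}\partial_\mu G,\qquad u_\mu:=\partial_\mu u,\qquad w_\mu:=\tr S_\mu+Nu_\mu,
\]
and let $\mathcal{P}:=P(g+G,u)$, computed on $X\times Y$. Then the blocks of $\mathcal{P}$ are
\begin{align*}
 \mathcal{P}_{\mu\nu}&=(\Ric_g)_{\mu\nu}-\nabla_\mu w_\nu-\tr(S_\mu S_\nu)+Nu_\mu u_\nu,\\
 \mathcal{P}(\partial_\mu,\cdot)|_{TY}&=\operatorname{div}_GS_\mu+N\,\dd u\circ S_\mu+Nu_\mu\,\dd u-\dd w_\mu,\\
 \mathcal{P}|_{TY}&=P(G,u)-\nabla^\mu S_\mu-w^\mu S_\mu ,
\end{align*}
where $\nabla$ is the connection of $g$, at a fixed point of $Y$. If $N=\dim(X\times Y)-2$, then
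\[
 \Ric_{e^{2u}(g+G)}=\mathcal{P}-\big(\Box u+w^\mu u_\mu+\Delta_Gu+N|\dd u|_G^2\big)(g+G).
\]
\end{lemm}
\emph{Proof} --- The projection of $(X\times Y,g+G)$ on $X$ is a submersion with integrable horizontal distribution, and the second fundamental form of its fibers is given by $S_\mu$. By O'Neill's formulas \cite[9.36]{Besse}, the three blocks of $\Ric_{g+G}$ are
\begin{gather*}
 (\Ric_g)_{\mu\nu}-\nabla_\mu\tr S_\nu-\tr(S_\mu S_\nu),\qquad
 \operatorname{div}_GS_\mu-\dd\tr S_\mu,\\
 \Ric_G-\nabla^\mu S_\mu-(\tr S^\mu)S_\mu .
\end{gather*}
The three blocks of the Hessian of $u$ are $\nabla_\mu u_\nu$, $\dd u_\mu-\dd u\circ S_\mu$ and $\Hess_Gu+u^\mu S_\mu$. This gives $\mathcal{P}$. The last formula is the law of conformal change \cite[1.159]{Besse}.\hfill$\square$

\subsection{The scalar curvature in a moving frame}

\begin{lemm}\label{lemmaframe}
Let $(e_i)$ be an orthonormal frame, $[e_i,e_j]=\sum_kc_{ij}^ke_k$ and $m_i:=\sum_jc_{ij}^j$. Then $\Delta=\sum_i(e_ie_i-m_ie_i)$ and
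\[
 \Scal=-\frac14\sum_{i,j,k}(c_{ij}^k)^2-\frac12\sum_{i,j,k}c_{ij}^kc_{ik}^j-\sum_im_i^2+2\sum_ie_i(m_i).
\]
\end{lemm}
\emph{Proof} --- Let $\Gamma_{ijk}:=\langle\nabla_{e_i}e_j,e_k\rangle=\frac12(c_{ij}^k-c_{jk}^i+c_{ki}^j)$. Then $\sum_j\Gamma_{jji}=m_i=-\operatorname{div}e_i$, which gives $\Delta$. Summing over all indices,
\begin{align*}
 \Scal&=e_i(\Gamma_{jji})-e_j(\Gamma_{iji})+\Gamma_{jjk}\Gamma_{iki}-\Gamma_{ijk}\Gamma_{jki}-(\Gamma_{ijk}-\Gamma_{jik})\Gamma_{kji}\\
 &=2e_i(m_i)-m_im_i+\Gamma_{ijk}\Gamma_{jki}.
\end{align*}
We conclude by using $4\,\Gamma_{ijk}\Gamma_{jki}=(c_{ij}^k)^2-(c_{jk}^i-c_{ki}^j)^2$.\hfill$\square$

\subsection{A Bochner formula}
The following is a weighted form of the formula of J. Eells and J.H. Sampson \cite{ES}, for maps into the space of positive definite matrices.

\begin{lemm}\label{lemmaBochner}
Let $M$ be a map from a Riemannian manifold $Z$ to the positive definite matrices, and let $K_i=\frac12M^{-1}\partial_iM$ and $Q_{ij}=\tr(K_iK_j)$. If (\ref{leafsystem}) holds for some function $w$, then
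\[
 \tfrac12\Delta_Z|K|^2+\tfrac12w^i\partial_i|K|^2\geq|Q|^2 .
\]
\end{lemm}
\emph{Proof} --- The connection $\mathcal{D}=\nabla+K$ preserves the fiber metric $M$, for which the $K_i$ are symmetric. We have $\partial_iK_j-\partial_jK_i=-2[K_i,K_j]$. So the curvature of $\mathcal{D}$ is $-[K_i,K_j]$, and $\mathcal{D}_iK_j=\nabla_iK_j+[K_i,K_j]$ is symmetric in $i,j$. By (\ref{leafsystem}), $\mathcal{D}^iK_i=-w^iK_i$. Commuting the derivatives,
\[
 \mathcal{D}^i\mathcal{D}_iK_j=\mathcal{D}^i\mathcal{D}_jK_i
 =-w^i\mathcal{D}_iK_j+(\Ric_Z-\Hess w)_j{}^iK_i-[[K_i,K_j],K^i].
\]
We multiply by $K^j$, take the trace and use (\ref{leafsystem}) again:
\[
 \tfrac12\Delta_Z|K|^2+\tfrac12w^i\partial_i|K|^2=|\mathcal{D}K|^2+|Q|^2-\tr\big([K_i,K_j][K^i,K^j]\big).
\]
The commutators are skew-symmetric for $M$, so the last term, with its sign, is non negative.\hfill$\square$

\end{document}
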